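\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Fp}{\mathcal F_p}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\DX}{\Delta_X}
\newcommand{\NX}{\nabla_X}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[A Liouville theorem in vertical half-spaces]{A sharp Liouville theorem in vertical half-spaces\\ of Carnot groups}
\author{Claude}
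\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for $-\DX u=f(u)$, with $f$ of power type $u^p$, has no positive solution in a vertical half-space of a Carnot group of homogeneous dimension $Q$ when $1<p\le Q/(Q-2)$. The solution is not assumed to be symmetric, bounded, or of finite energy. In the Heisenberg groups the exponent is optimal: for every larger $p$ we construct a bounded positive solution, with a convex nonlinearity that equals $u^p$ near zero. As an application we obtain Gidas--Spruck a priori bounds for $1<p\le Q/(Q-2)$ in every bounded $C^2$ domain of a group of step two, with no condition at the characteristic points.
\end{abstract}

\maketitle

\section{Introduction}

The blow-up method of Gidas and Spruck \cite{GS} reduces a priori bounds for superlinear Dirichlet problems to two Liouville theorems for $-\Delta u=u^p$, one in the whole space and one in a half-space. In the Euclidean setting the half-space is the more favorable case. Moving planes show that bounded solutions are monotone \cite{Dancer}, and Chen, Lin and Zou \cite{CLZ} proved that there are no bounded positive solutions for any $p>1$. Their theorem extends to convex nonlinearities.

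This paper concerns the sub-Laplacian $\DX$ of a Carnot group $\G$ of homogeneous dimension $Q\geq3$. Blowing up at a non-characteristic boundary point produces a \emph{vertical half-space}, which in suitable coordinates is $\Pi=\{x_1>0\}$, with $x_1$ a coordinate of the first layer. We therefore study
\begin{equation}\label{D}
-\DX u=f(u)\ \text{ and }\ u\ge0\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\end{equation}
chiefly for $\Om=\Pi$. The nonlinearity belongs to the class $\Fp$, $p>1$, of locally Lipschitz functions on $[0,\infty)$ such that, for some $K\ge1$,
\begin{equation}\label{Fp}
f(0)=0,\qquad f(s)\ge K^{-1}s^p,\qquad |f'(s)|\le Ks^{p-1}\quad\text{for a.e. } s>0 .
\end{equation}

The problem in the whole group is much better understood than the one in $\Pi$. There are no positive entire supersolutions when $p\le\frac{Q}{Q-2}$. This is due to Birindelli, Capuzzo Dolcetta and Cutr\`i \cite{BCC97} in the Heisenberg group $\Hn$; see \cite{CC,PV} for general groups. For the pure power in $\Hn$, Ma and Ou \cite{MaOu} excluded entire solutions for all $p<\frac{Q+2}{Q-2}$, and they pointed to the Dirichlet problem as a possible application.

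In vertical half-spaces, the test function method of \cite{BCC97} reaches the exponent $\frac{Q+1}{Q-1}$; see also \cite{Bir}, and \cite{BCC98} for applications to a priori bounds. It cannot go further, since it applies equally to supersolutions. Other nonexistence results require more of the solution. Moving planes are available under cylindrical symmetry \cite{BP}, which $\Pi$ does not have. Rellich identities \cite{GL} give nonexistence in half-spaces of $\Hn$ for finite energy solutions at the critical exponent \cite{LU,Ug}, but blow-up limits are not known to have finite energy. To our knowledge it has remained open, even in $\mathbb H^1$, whether \eqref{D} can have a bounded positive solution in $\Pi$ when $\frac{Q+1}{Q-1}<p\le\frac{Q}{Q-2}$.

\subsection{Main Results}
We describe the results here and refer to the body of the paper for the full statements. For $f\in\Fp$ and $1<p\le\frac Q{Q-2}$ we prove
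\begin{enumerate}
\item[(i)] the Liouville theorem in all vertical half-spaces of all Carnot groups, Theorem \ref{thm:vertical};
\item[(ii)] the Liouville theorem in the domains that arise by blowing up near characteristic points in step two, Theorem \ref{thm:epi};
\item[(iii)] a priori bounds in all bounded $C^2$ domains in step two, and in non-characteristic domains in any step, Theorem \ref{thm:apriori}.
\end{enumerate}
For $p>\frac{Q}{Q-2}$ we construct counterexamples to (i) in $\Hn$, Theorem \ref{thm:sharp}. The critical exponent of the problem in the Heisenberg group is thus determined.

\begin{theorem*}[Theorems \ref{thm:vertical} and \ref{thm:sharp} for $\Hn$]
Let $n\ge1$, $Q=2n+2$, $p>1$, and let $\Om$ be a vertical half-space of $\Hn$. Problem \eqref{D} has only the zero solution for every $f\in\Fp$ if and only if
\[
p\le\frac{Q}{Q-2}.
\]
\end{theorem*}

The nonlinearity in our counterexample is convex, so by \cite{CLZ} this threshold has no Euclidean counterpart. We do not determine the optimal range for the single function $f(s)=s^p$. Corollary \ref{cor:pure} shows that it extends strictly beyond $\frac Q{Q-2}$, but we do not know whether it reaches $\frac{Q+2}{Q-2}$.

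Let us explain where the exponent comes from. A bounded solution is controlled by a discrete family of peaks, each at a distance from $\partial\Pi$ comparable to its width. We apply a Rellich identity for translations transverse to the boundary, in the spirit of Esteban and Lions \cite{EL}. It shows that a cluster of peaks can be separated from the other peaks by a wide gap only if the cluster is far longer than the gap. A spanning tree argument combines this information over all scales and yields long curves along which peaks take up a fixed fraction of the length. On the other hand, the measure $x_1f(u)\,dz$ gives mass at most $Cr^D$ to a boundary ball of radius $r$, where
\begin{equation}\label{betaD}
\beta:=\frac2{p-1},\qquad D:=Q-1-\beta .
\end{equation}
The condition $p\le\frac Q{Q-2}$ says precisely that $D\le1$. This rules out such curves, immediately if $D<1$ and through a logarithmic gain if $D=1$. When $D>1$ the obstruction disappears, and our counterexample is concentrated along a horizontal line.

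A threshold at which a mass exponent equals one also occurs for entire solutions of Lane--Emden systems, in the work of Souplet \cite{Souplet} and, in $\Hn$ and including the endpoint, of Wang and Zhang \cite{WZ}. Those arguments rely on dilations and do not involve a boundary.

\subsection{Outline of the Paper}
Section \ref{sec:prelim} fixes notation and describes the blow-up limits. Section \ref{sec:rellich} contains derivative estimates up to the boundary and the Rellich identity. The peaks are introduced in Section \ref{sec:peaks}, and the theorem in vertical half-spaces is proved in Section \ref{sec:vertical}. Section \ref{sec:apriori} treats characteristic points and a priori bounds. The counterexample occupies Section \ref{sec:sharp}.

\section{Setup and Preliminaries}\label{sec:prelim}

Let $(\G,\circ,\delta_r)$ be a Carnot group of step $\kappa$ with Lie algebra $V_1\oplus\dots\oplus V_\kappa$ and $Q=\sum_l l\dim V_l\ge3$; see \cite{BLU}. We use exponential coordinates, and write $x\in\R^m$ and $t$ for the coordinates of $z\in\G$ in the first and second layers. The left-invariant fields $X_1,\dots,X_m$ form an orthonormal basis of $V_1$, and
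\[
\NX=(X_1,\dots,X_m),\qquad \DX=X_1^2+\dots+X_m^2 .
\]
We denote by $d$ the Carnot--Carath\'eodory distance and by $B_r(z)$ its open balls, with $B_r=B_r(0)$. Lengths of curves refer to $d$. A vertical half-space is a set $\{c+\langle b,x\rangle>0\}$ with $b\neq0$. After a left translation and an orthogonal change of basis it becomes $\Pi=\{x_1>0\}$. Note that $\dist(z,\partial\Pi)=x_1$ for $z\in\Pi$.

For $Y$ in the Lie algebra, $Y^R$ is the right-invariant field with flow $z\mapsto\exp(hY)\circ z$. This flow preserves $\DX$ and Lebesgue measure. We have $Y^R=Y$ at the origin, and
\begin{equation}\label{Ad}
X_1^R(z)=X_1+\sum_{l=2}^\kappa Y_l(z),\qquad Y_l(z)\in V_l,\qquad |Y_l(z)|\le C\,d(0,z)^{l-1}.
\end{equation}

Besides the weak maximum principle and Kato's inequality $\DX v_+\ge 1_{\{v>0\}}\DX v$, we use the following known facts.
\begin{itemize}
\item[(S1)] The fundamental solution $\Gamma$ of $-\DX$ is comparable to $d(0,\cdot)^{2-Q}$ \cite{Folland,BLU}.
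\item[(S2)] If $v$ and $\DX v$ are bounded in $B_1$, then $v$ and $\NX v$ are continuous, and $|\NX v|\le C(\|v\|_\infty+\|\DX v\|_\infty)$ in $B_{1/2}$ \cite{Folland}.
\item[(S3)] If $v\ge0$ satisfies $\DX v\ge-A(v+a)$ weakly in $B_1$, with constants $A,a\geq0$, then $\sup_{B_{1/2}}v\le C_{A,q}(\|v\|_{L^q(B_1)}+a)$ for every $q>0$. Nonnegative superharmonic functions satisfy the weak Harnack inequality \cite{CDG}.
\item[(S4)] If $1<p\le\frac Q{Q-2}$ and $c>0$, then every continuous $u\ge0$ with $-\DX u\ge cu^p$ in $\G$ vanishes identically \cite{BCC97,CC,PV}.
\end{itemize}

A solution of \eqref{D} is a function $u\in C(\overline\Om)$ that satisfies the equation in the sense of distributions. We always extend it by zero to $\G$. The rescaled function
\[
u_{z,r}(\zeta):=r^\beta u(z\circ\delta_r\zeta)
\]
solves \eqref{D} in the rescaled domain, with nonlinearity $f_r(s)=r^{\beta+2}f(r^{-\beta}s)$. The functions $f_r$ satisfy \eqref{Fp} with the same $K$. Hence every sequence of them has a subsequence converging locally uniformly to an element of $\Fp$.

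\subsection{Model Domains}
The following domains will appear as blow-up limits.

\begin{Definition}
A \emph{model polynomial} is a function
\[
P=c+\langle b,x\rangle+\theta P_2,\qquad P_2=\langle a,t\rangle+q(x),
\]
where $c,\theta\ge0$, $(c,b,\theta)\ne0$, $a\ne0$ and $q$ is a quadratic form. We allow $\theta>0$ only if $\kappa=2$. The set $\{P>0\}$ is a \emph{model domain}. Its \emph{degree} $k$ is $2$ if $\theta>0$, is $1$ if $\theta=0$ and $b\ne0$, and is $0$ otherwise.
\end{Definition}

Thus a model domain is $\G$, a vertical half-space, or the epigraph of a quadratic polynomial. In particular it is connected. In degrees one and two we normalize $P$ and define a function $\rho$ and a vector $Y_0$ as follows:
\begin{equation}\label{norm}
\begin{array}{llll}
k=1:\quad & P=x_1,\quad & \rho=|x_1|, & Y_0=X_1;\\[2pt]
k=2: & \theta=1, & \rho=|P|^{1/2}+|\NX P|,\quad & Y_0=T:=|a|^{-2}\langle a,\nabla_t\rangle .
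\end{array}
\end{equation}
In both cases $Y_0^RP=1$. When $k=2$ the field $T$ is central, so $T^R=T$. Moreover $\NX P=b+Mx$ for a matrix $M$, and $M\neq0$ because $[X_i,X_j]P\ne0$ for some $i,j$. Hence $\{\rho<s\}$ confines $x$ to a slab of width $Cs$ and, for each $x$, confines $\langle a,t\rangle$ to an interval of length $2s^2$. Left translations do not change $P_2$, so for $k=2$ we get
\begin{equation}\label{codim}
|\{\rho<s\}\cap B_\ell(z)|\le C\ell^{Q-3}s^3\qquad\text{for all } z\in\G,\ 0<s\le\ell .
\end{equation}

We call a bounded $C^2$ domain \emph{admissible} if $\kappa=2$ or if it has no characteristic points. The latter means that $\NX\Psi\ne0$ on the boundary, where $\Psi$ is a $C^2$ defining function.

\begin{Lemma}\label{lem:domains}
Let $\Om=\{\Psi>0\}$, where $\Psi$ is a model polynomial or a defining function of an admissible domain. In the second case set $\theta=1$. Let $z_j\in\overline\Om$ and $r_j>0$, with $r_j\to0$ in the second case, and put
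\[
N_j=\Psi(z_j)+r_j|\NX\Psi(z_j)|+\theta r_j^2 .
\]
Then a subsequence of $N_j^{-1}\Psi(z_j\circ\delta_{r_j}\cdot)$ converges locally uniformly to a model polynomial, whose coefficients $(c,b,\theta)$ are the limit of $N_j^{-1}(\Psi(z_j),r_j\NX\Psi(z_j),\theta r_j^2)$. Moreover, there is $c_0>0$ such that
\begin{equation}\label{density}
|B_r(z)\setminus\Om|\ge c_0r^Q\qquad\text{for all }z\in\partial\Om,
\end{equation}
for all $r>0$ in the first case and for all small $r$ in the second.
\end{Lemma}

\begin{proof}
Let $T_\alpha$ be the basis of $V_2$ corresponding to the coordinates $t_\alpha$. Taylor's formula gives
\begin{align*}
\Psi(z_j\circ\delta_rz)={}&\Psi(z_j)+r\langle\NX\Psi(z_j),x\rangle\\
&+r^2\Big(\sum_\alpha t_\alpha T_\alpha\Psi(z_j)+\frac12\sum_{i,l}x_ix_lX_iX_l\Psi(z_j)\Big)+o(r^2).
\end{align*}
For a model polynomial there is no remainder and the bracket equals $\theta P_2$. For an admissible domain the remainder is uniform in $j$ and locally uniform in $z$. If in that case $r_j^2/N_j$ has a positive limit, then $z_j$ subconverges to a characteristic point. Then $\kappa=2$ and $\nabla_t\Psi\ne0$ at this point. This proves the first assertion.

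If \eqref{density} failed along $(z_j,r_j)$, the limit $P$ would satisfy $P(0)=0$ and $P\ge0$ in $B_1$. This is impossible, since the differential of $P$ at $0$ is not zero.
\end{proof}

\subsection{Compactness and Doubling}
H\"older continuity up to the boundary follows from \eqref{density} by the growth lemma of Landis \cite{Landis}. We recall the short argument, following the version for $\Hn$ in \cite[Theorems 3.3 and 4.4]{AT}.

\begin{Lemma}\label{lem:holder}
Assume \eqref{density} for $r\le1$. Let $v\in C(\overline{B_1})$ satisfy $0\le v\le1$, $v=0$ outside $\Om$, and $|\DX v|\le A$ in $\Om\cap B_1$. Then
\[
|v(z)-v(\zeta)|\le C(1+A)\,d(z,\zeta)^\alpha\qquad\text{for } z,\zeta\in B_{1/2},
\]
where $C$ and $\alpha\in(0,1)$ depend only on $\G$ and $c_0$.
\end{Lemma}

\begin{proof}
For $z_0\in\partial\Om\cap B_{3/4}$ put $E=B_r(z_0)\setminus\Om$ and $U(z)=r^{Q-2}|E|^{-1}\int_E\Gamma(\zeta^{-1}\circ z)\,d\zeta$. This function is harmonic in $\Om$. By (S1) and \eqref{density} there are constants $c_1,C_2,\tau$ such that $U\le C_2$ everywhere, $U\ge2c_1$ in $B_r(z_0)$, and $U\le c_1$ on $\partial B_{\tau r}(z_0)$. Let $\tau r\le\frac14$ and $S=\sup_{B_{\tau r}(z_0)}v$. Comparing $v$ in $\Om\cap B_{\tau r}(z_0)$ with
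\[
S\Big(1-\frac{U-c_1}{C_2}\Big)+A\big(\tau^2r^2-|x-x(z_0)|^2\big),
\]
we find
\begin{equation}\label{growth}
\sup_{B_r(z_0)}v\le\Big(1-\frac{c_1}{C_2}\Big)\sup_{B_{\tau r}(z_0)}v+A\tau^2r^2 .
\end{equation}
Only the inequality $\DX v\ge-A$ was used here. Iteration gives $v\le C(1+A)\dist(\cdot,\G\setminus\Om)^\alpha$ in $B_{2/3}$, and (S2) completes the proof.
\end{proof}

In the situation of Lemma \ref{lem:domains}, suppose that rescaled solutions $u_{z_j,r_j}$ are locally uniformly bounded. By Lemma \ref{lem:holder} they subconverge locally uniformly to a solution of \eqref{D} in the limiting model domain, for some nonlinearity in $\Fp$. We combine this with the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. For fixed $p$, consider the statement
\begin{itemize}
\item[$(L_k)$] for every $f\in\Fp$, problem \eqref{D} has only the zero solution in every model domain of degree at most $k$.
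\end{itemize}
By (S4), $(L_0)$ holds when $p\le\frac Q{Q-2}$.

\begin{Lemma}\label{lem:doubling}
Let $k\in\{1,2\}$, and suppose that $(L_{k-1})$ holds and $(L_k)$ fails. Then for some $f\in\Fp$ there is a solution $u\not\equiv0$ in a model domain of degree $k$, normalized as in \eqref{norm}, such that
\begin{equation}\label{standing}
u\le1\qquad\text{and}\qquad u\le C\rho^{-\beta}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $u\not\equiv0$ be a solution in a model domain of degree $k$. Given points $z_j$ with $u(z_j)>0$ and numbers $n_j\to\infty$, let $\zeta_j$ minimize $u^{-1/\beta}+d(z_j,\cdot)/n_j$, and put $r_j=u(\zeta_j)^{-1/\beta}$. Then
\[
r_j\le u(z_j)^{-1/\beta},\qquad d(z_j,\zeta_j)\le n_ju(z_j)^{-1/\beta},\qquad u_{\zeta_j,r_j}\le2^\beta\ \text{ in } B_{n_j/2}.
\]
Hence $u_{\zeta_j,r_j}$ subconverges to a solution $v\le2^\beta$ with $v(0)=1$ in a model domain of degree at most $k$. By $(L_{k-1})$ the degree is exactly $k$. Taking $z_j$ constant and replacing $u$ by $v_{0,1/2}$, we may assume $u\le1$.

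Taylor's formula gives $\rho(z)\le C_1(\rho(\zeta)+d(z,\zeta))$ for all $z,\zeta$. If the second bound in \eqref{standing} failed, we could choose $z_j$ with $n_j:=\rho(z_j)u(z_j)^{1/\beta}/(2C_1)\to\infty$. Then $\rho(\zeta_j)\ge\rho(z_j)/(2C_1)\ge n_jr_j$. By Lemma \ref{lem:domains} the limiting domain would have degree less than $k$, a contradiction.
\end{proof}

\section{Derivative Estimates and a Rellich Identity}\label{sec:rellich}

The Rellich identity involves derivatives of $u$ in all layers, up to the boundary, whereas $f$ is only Lipschitz. We estimate these derivatives by barriers and difference quotients, starting with a normalized situation.

\begin{Lemma}\label{lem:unit}
Let $\Om=\{P>0\}$, where $P$ is smooth and, for some unit vector $b$,
\begin{equation}\label{flat}
|P|\le4,\qquad |\NX P-b|\le\tfrac12,\qquad|\DX P|\le1\qquad\text{in }B_1 .
\end{equation}
Let $Y$ be a fixed vector such that $Y^RP$ is a constant in $[0,1]$. Suppose that $v\in C(\overline{B_1})$, $0\le v\le1$, $v=0$ outside $\Om$, and $-\DX v=g(v)$ in $\Om\cap B_1$, where $g(0)=0$ and $g$ is $A$-Lipschitz on $[0,1]$. Then $v\in C^1(\Om\cap B_1)$,
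\begin{equation}\label{lip}
v\le CP\quad\text{in }\Om\cap B_{3/4},
\end{equation}
and, if $0\in\Om$, then $|\NX v(0)|+|Yv(0)|\le C$. Here $C$ depends only on $\G$, $A$ and $Y$. If $B_1\subset\Om$, the last estimate holds for every $Y$, with no assumption on $P$.
\end{Lemma}

\begin{proof}
Let $\psi\geq0$ be smooth, with $\psi=0$ in $B_{3/4}$ and $\psi=1$ on $\partial B_1$. By \eqref{flat}, in $\Om\cap B_1$ we have
\[
\DX(1-e^{-8P})=e^{-8P}\big(8\DX P-64|\NX P|^2\big)\le-8e^{-32}.
\]
Thus $v\le C(1-e^{-8P})+\psi$ by comparison, which gives \eqref{lip}. Applying (S2) in the ball of radius $P(0)/8$, we get $|\NX v(0)|\le C$.

For small $h>0$ put $w(z)=h^{-1}\big(v(\exp(hY)\circ z)-v(z)\big)$. Since $Y^RP\ge0$, we have $|\DX w|\le A|w|$ in $U=\Om\cap B_{1/2}$. Let $d_U=\dist(\cdot,\G\setminus U)$, and let $z\in U$ attain $M=\max d_U^\kappa|w|$. For $0<\e<\frac14$ and $r=\e d_U(z)$, choose a smooth probability density $\varphi$ supported in $B_r(z)$ with $\|Y^R\varphi\|_{L^1}\le Cr^{-\kappa}$. Moving the difference quotient onto $\varphi$ gives $|\int w\varphi|\le Cr^{-\kappa}$. By (S2), $|\NX w|\le CMd_U(z)^{-\kappa-1}$ in $B_r(z)$. Therefore $M\le C\e^{-\kappa}+C\e M$. Fixing $\e$ small, we obtain
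\begin{equation}\label{interior}
|w|\le Cd_U^{-\kappa}\quad\text{in }U,
\end{equation}
uniformly in $h$. In balls contained in $\Om\cap B_1$ this argument applies to every $Y$, and the quotients are equicontinuous there by (S2). This proves that $v$ is $C^1$, and it settles the case $B_1\subset\Om$.

In general, \eqref{lip} gives $0\le w\le C_1$ on $\partial\Om\cap B_{1/2}$. Hence $\tilde w=(|w|-2C_1)_+1_\Om$ vanishes near $\partial\Om$ and satisfies $\DX\tilde w\ge-A(\tilde w+2C_1)$ in $B_{1/2}$. In $\Om\cap B_{1/4}$ we have $d_U\ge P/16$. Since $P$ increases at rate at least $\frac12$ along the field $\sum b_iX_i$, \eqref{interior} yields
\[
\int_{B_{1/4}}\tilde w^{\,1/(2\kappa)}\le C\int_{B_{1/4}}|P|^{-1/2}\le C .
\]
By (S3), $\tilde w(0)\le C$. It remains to let $h\to0$.
\end{proof}

\begin{Corollary}\label{cor:der}
Let $u$ solve \eqref{D} in a model domain normalized as in \eqref{norm}. Let $z\in\Om$, and suppose that $u\le(2/\ell)^\beta$ in $B_{\ell/2}(z)$. If $k=1$, then
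\begin{equation}\label{der1}
|Yu(z)|\le C|Y|\,\ell^{-\beta-l}\qquad\text{for all }Y\in V_l,\ 1\le l\le\kappa .
\end{equation}
If $k=2$ and $\Theta=\max\{1,\ell/\rho(z)\}$, then
\begin{equation}\label{der2}
|\NX u(z)|\le C\ell^{-\beta-1}\Theta^{1-\alpha},\qquad|Tu(z)|\le C\ell^{-\beta-2}\Theta^{2-\alpha}.
\end{equation}
\end{Corollary}

\begin{proof}
Set $\Theta=1$ if $k=1$, and let $r=\e\ell/\Theta$ with $\e$ a small constant. When $k=2$, the point $z\circ\exp(-P(z)T)$ lies on $\partial\Om$ within distance $C\rho(z)$ of $z$. So in both cases Lemma \ref{lem:holder} gives $u\le S:=C\ell^{-\beta}\Theta^{-\alpha}$ in $B_r(z)$. We apply Lemma \ref{lem:unit} to $v=S^{-1}u(z\circ\delta_r\cdot)$, for which $A\le Kr^2S^{p-1}\le C$.

We only need to check the assumptions on the domain when $B_r(z)\not\subset\Om$. If $k=1$, they hold for the function $x_1(z)/r+x_1$ and for $Y\in V_l$, $l\ge2$. If $k=2$, then
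\[
P(z)\le r|\NX P(z)|+Cr^2\le C\e\rho(z)^2,
\]
so $|\NX P(z)|\ge\rho(z)/2\ge r/(2\e)$. The rescaled domain is then defined by a polynomial $c+\langle b,x\rangle+\theta P_2$ with $|b|=1$, $0<\theta\le2\e$, and a zero in $B_1$. For small $\e$ the assumptions hold with $Y=T$.
\end{proof}

Now let $u\le1$ be a solution in a model domain normalized as in \eqref{norm}, and write
\[
Z=Y_0^R,\qquad u^h(z)=u(\exp(hY_0)\circ z).
\]
When $k=2$, \eqref{codim} implies
\begin{equation}\label{Theta}
\int_{B_\ell(z)}\max\{1,\ell/\rho\}^{3-2\alpha}\le C\ell^Q .
\end{equation}
Corollary \ref{cor:der} with $\ell=1$ therefore shows, for $k=1,2$, that $|\NX u|^2$, $|Zu|$ and $|Zu||\NX u|$ are integrable on bounded subsets of $\Om$. Approximating $u$ by $(u-\e)_+$, we see that $\NX u$ and $Zu$, extended by zero, are the distributional derivatives of $u$ in $\G$. The same approximation and Kato's inequality show that
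\[
\nu:=\DX u+f(u)
\]
is a nonnegative measure supported on $\partial\Om$. By mollification,
\begin{equation}\label{weak}
\int\varphi\,d\nu=\int\big(f(u)\varphi-\langle\NX u,\NX\varphi\rangle\big)
\end{equation}
for all continuous compactly supported $\varphi$ with $\NX\varphi\in L^2$.

\begin{Lemma}[Rellich Identity]\label{lem:rellich}
Let $G(s)=sf(s)-2\int_0^sf$. For every $\eta\in C_c^\infty(\G)$,
\begin{equation}\label{rellich}
W(\eta):=\lim_{h\to0^+}\frac1h\int\eta u^h\,d\nu=\int_\Om\Big(G(u)Z\eta-Zu\,\big(2\langle\NX u,\NX\eta\rangle+u\DX\eta\big)\Big).
\end{equation}
\end{Lemma}

\begin{proof}
The function $u^h$ solves the equation in $\{P>-h\}\supset\overline\Om$. We test this equation with $\eta u$, take $\varphi=\eta u^h$ in \eqref{weak}, and subtract. With $w=u^h-u$ we obtain
\[
\int\eta u^h\,d\nu=\int\eta\big(u^hf(u)-uf(u^h)\big)+\int\langle\NX\eta,u\NX w-w\NX u\rangle .
\]
The last integral equals $-\int w\,(2\langle\NX u,\NX\eta\rangle+u\DX\eta)$. After a change of variables, the preceding one equals
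\[
\int\eta f(u)\,w+\int f(u)\big(\eta u-(\eta u)^{-h}\big).
\]
We divide by $h$ and let $h\to0$. In $\Om$ the quotient $w/h$ is bounded on bounded sets if $k=1$. If $k=2$ it is bounded by $C\max\{1,1/\rho\}^{2-\alpha}$, because $\rho$ increases along $T$ in $\Om$. So dominated convergence applies to the terms containing $w$. The remaining quotient tends to $Z(\eta u)$ in $L^1$. Finally, an integration by parts gives $\int f(u)\big(\eta Zu+Z(\eta u)\big)=\int G(u)Z\eta$.
\end{proof}

\section{Peaks of a Bounded Solution}\label{sec:peaks}

In this section $u\not\equiv0$ is a solution satisfying \eqref{standing} in a model domain of degree $k\in\{1,2\}$. Constants may now depend on $u$. We bound $u$ from above, and $W$ from below, in terms of a single discrete set of points. Define
\[
\lambda(z):=\min_{\zeta}\big\{u(\zeta)^{-1/\beta}+d(z,\zeta)\big\},\qquad\sigma:=2\beta+2+k-Q .
\]
The function $\lambda$ is $1$-Lipschitz, $\lambda\ge1$, and $u\le\lambda^{-\beta}$. Hence Corollary \ref{cor:der} applies at $z$ with any $\ell\le\lambda(z)$. We call $\zeta$ a \emph{peak} if $u(\zeta)=\lambda(\zeta)^{-\beta}$. If $\zeta$ attains the minimum that defines $\lambda(z)$, then $\zeta$ is a peak and
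\begin{equation}\label{topeak}
\lambda(z)=\lambda(\zeta)+d(z,\zeta).
\end{equation}

\begin{Lemma}\label{lem:peak}
There are constants $0<c\le1\le\Lambda$ such that, for every peak $\zeta$ and $\lambda=\lambda(\zeta)$,
\begin{itemize}
\item[(i)] $u\ge\frac12\lambda^{-\beta}$ in $B_{c\lambda}(\zeta)$, and $\rho(\zeta)\le\Lambda\lambda$;
\item[(ii)] there is a ball $B'\subset B_{\Lambda\lambda}(\zeta)$ such that $u\ge c\lambda^{-\beta-k}P$ in $B'$ and $\nu(B')\ge c\lambda^{Q-2-\beta}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $u_{\zeta,\lambda}$ equals $1$ at the origin and is at most $2^\beta$ in $B_{1/2}$. Thus (i) follows from Lemma \ref{lem:holder} and \eqref{standing}.

For (ii), it suffices to show that every sequence of peaks $\zeta_j$ has a subsequence along which (ii) holds with fixed constants. Let $\lambda_j=\lambda(\zeta_j)$, $v_j=u_{\zeta_j,\lambda_j}$ and $P_j=\lambda_j^{-k}P(\zeta_j\circ\delta_{\lambda_j}\cdot)$. The polynomials $P_j$ have the same top order part as $P$, and their other coefficients are bounded by (i). We may therefore assume that $P_j\to P_\infty$, a model polynomial of degree $k$. The functions $v_j$ are superharmonic in $\{P_j>0\}$ and at least $\frac12$ in a fixed ball around $0$. Since $\{P_\infty>0\}$ is connected, the weak Harnack inequality bounds $v_j$ below by a positive constant on each compact subset of $\{P_\infty>0\}$, for large $j$.

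Choose $z_*$ with $P_\infty(z_*)=0$ and $\NX P_\infty(z_*)\ne0$. Let $B=B_r(z_*)$ be so small that $|\NX P_j|$ is bounded below in $B$ for large $j$, and put $B'=B_{r/2}(z_*)$. Let $\psi\ge0$ be smooth, with $\psi=0$ in $B'$ and $\psi=1$ on $\partial B$. For $A$ large and $\e$ small, both independent of $j$, the function
\[
\Phi_j=e^{AP_j}-1-\e\psi
\]
is subharmonic in $B\cap\{P_j>0\}$. On the boundary of this set, $\Phi_j$ is positive only where $P_j>A^{-1}\log(1+\e)$, and there $v_j$ is bounded below. By comparison, $v_j\ge c_1(P_j)_+$ in $B'$.

The nonnegative function $v_j-c_1(P_j)_+$ vanishes in $B'\cap\{P_j\le0\}$. By Kato's inequality, the part of its sub-Laplacian carried by $\{P_j=0\}$ is nonnegative. Hence the boundary measure $\nu_j$ of $v_j$ satisfies
\[
\nu_j(B')\ge c_1\int_{B'\cap\{P_j=0\}}\frac{|\NX P_j|^2}{|\nabla P_j|}\,dS\ge c_2>0,
\]
where $\nabla$ and $dS$ are Euclidean. Scaling back gives (ii).
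\end{proof}

We now select peaks $\zeta_i$, with $\lambda_i=\lambda(\zeta_i)$, such that the balls $B_{\Lambda\lambda_i}(\zeta_i)$ are pairwise disjoint. We first take a maximal family among the peaks with $1\le\lambda<2$, then enlarge it maximally among those with $2\le\lambda<4$, and so on. For every peak $\zeta$ there is then an index $i$ with $\lambda_i\le2\lambda(\zeta)$ and $d(\zeta,\zeta_i)\le3\Lambda\lambda(\zeta)$. Let $\Zc=\{\zeta_i\}$, which is not empty, and $C_0=3\Lambda+2$. By \eqref{topeak},
\begin{equation}\label{cover}
\text{for every }z\in\G\text{ there is }i\text{ with }\ \lambda_i+d(z,\zeta_i)\le C_0\lambda(z).
\end{equation}
Disjointness gives
\begin{equation}\label{sep}
d(\zeta_i,\zeta_j)\ge\max\{\lambda_i,\lambda_j\}\ge1\qquad\text{for }i\ne j,
\end{equation}
so a ball of radius $R\ge1$ contains at most $CR^Q$ points of $\Zc$. Finally, since $ZP=1$, Lemma \ref{lem:peak}(ii) and Fatou's lemma imply that, for $\eta\ge0$,
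\begin{equation}\label{force}
W(\eta)\ge c^2\sum\big\{\lambda_i^{-\sigma}:\ \eta=1\text{ in }B_{\Lambda\lambda_i}(\zeta_i)\big\}.
\end{equation}

\section{The Liouville Theorem in Vertical Half-Spaces}\label{sec:vertical}

Here we take $k=1$ and $p\le\frac Q{Q-2}$, so that $D\le1$ and $\sigma\ge Q-1$. We keep the solution $u$ of Section \ref{sec:peaks} and prove two properties of $\Zc$ that turn out to be incompatible.

\subsection{Peaks Are Sparse along Curves}
Consider the measure $d\mu=x_1f(u)\,dz$ on $\Pi$. Lemma \ref{lem:peak}(i) and the lower bound in \eqref{Fp} give
\begin{equation}\label{peakmass}
\mu(B_{\lambda_i}(\zeta_i))\ge c\lambda_i^D .
\end{equation}
The next lemma controls the mass of a boundary ball by the values of $u$ away from the boundary.

\begin{Lemma}\label{lem:mass}
There is $L\geq2$ such that, for all $z_0\in\partial\Pi$ and $r>0$,
\begin{equation}\label{mass0}
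\mu(B_r(z_0))\le\frac Cr\int_{A_r(z_0)}u,\qquad\text{where } A_r(z_0):=B_{Lr}(z_0)\cap\{x_1>r/L\}.
\end{equation}
Consequently,
\begin{equation}\label{mass}
\mu(B_r(z_0))\le Cr^D\qquad\text{and}\qquad\mu(A_r(z_0))\ge c\,r^{D(1-p)}\mu(B_r(z_0))^p .
\end{equation}
\end{Lemma}

\begin{proof}
Let $H(z)=1+x_1-|z\circ\exp(-x_1X_1)|^2$, where $|\cdot|$ is the Euclidean norm. Then $X_1H=1$. Put $\Phi=\chi(x_1)\,x_1H_+^3$, where $\chi\geq0$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. The function $\Phi$ is $C^2$ and has compact support. For $0\le x_1\le\e$, with $\e$ small,
\[
\DX\Phi=3H_+^2(2+x_1\DX H)+6x_1H_+|\NX H|^2\ge0 .
\]
We may also assume $\Phi\ge x_1/8$ in $B_\e\cap\Pi$. Since $\Phi=0$ on $\partial\Pi$, \eqref{weak} gives
\[
\frac18\mu(B_\e)\le\int\Phi f(u)=-\int u\,\DX\Phi\le C\int_{\operatorname{supp}\Phi\cap\{x_1>\e\}}u .
\]
Translation and dilation yield \eqref{mass0}. The first estimate in \eqref{mass} follows from $u\le Cx_1^{-\beta}$. For the second, H\"older's inequality gives
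\[
\int_{A_r(z_0)}u\le Cr^{Q(1-1/p)}\big(\mu(A_r(z_0))/r\big)^{1/p},
\]
and we note that $Q+1-p(Q-1)=D(1-p)$.
\end{proof}

\begin{Proposition}\label{prop:sparse}
For every $\e>0$ there is $\vartheta>0$ with the following property. If a curve of length at most $\ell$ passes through the points $\zeta_i$, $i\in I$, and $\lambda_i\le\vartheta\ell$ for all $i\in I$, then $\sum_{i\in I}\lambda_i\le\e\ell$.
\end{Proposition}

\begin{proof}
Assume $4\Lambda\vartheta\le1$ and put $S=\sum_I\lambda_i$. Let $\pi_i\in\partial\Pi$ satisfy $d(\pi_i,\zeta_i)\le\Lambda\lambda_i$, and let $\pi_*$ be one of the $\pi_i$. The disjoint balls $B_{\lambda_i}(\zeta_i)$ lie in $B_{2\ell}(\pi_*)$. So $\sum_I\lambda_i^D\le C\ell^D$ by \eqref{peakmass} and \eqref{mass}. If $D<1$, this gives $S\le C\vartheta^{1-D}\ell$ and we are done.

Let $D=1$ and $4\Lambda\vartheta\ell\le r\le\ell$. Choose a maximal $\frac r2$-separated subset $\{\zeta_j\}_{j\in J}$ of $\{\zeta_i\}_{i\in I}$. Since these points lie on the curve, $\#J\le3\ell/r$. Each ball $B_{\lambda_i}(\zeta_i)$ is contained in some $B_r(\pi_j)$ with $j\in J$, and the sets $A_r(\pi_j)$, $j\in J$, have bounded overlap. By \eqref{mass}, H\"older's inequality and \eqref{peakmass},
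\[
\mu\Big(\bigcup_{j\in J}A_r(\pi_j)\Big)\ge c\,r^{1-p}\sum_{j\in J}\mu(B_r(\pi_j))^p\ge c\,(r\,\#J)^{1-p}S^p\ge c\,\ell^{1-p}S^p .
\]
The union lies in $B_{(L+2)\ell}(\pi_*)\cap\{r/L<x_1<Lr\}$. These slabs are disjoint for $r=\ell,L^{-2}\ell,L^{-4}\ell,\dots$, and for small $\vartheta$ at least $c\log(1/\vartheta)$ of these radii are allowed. Summing over them and using $\mu(B_{(L+2)\ell}(\pi_*))\le C\ell$, we obtain
\[
(S/\ell)^p\le \frac{C}{\log(1/\vartheta)}.\qedhere
\]
\end{proof}

\subsection{Clusters of Peaks Are Long}
Two points of a set $E\subset\G$ belong to the same \emph{$r$-cluster} of $E$ if they are joined by a finite chain of points of $E$ with steps of length at most $r$.

\begin{Proposition}\label{prop:long}
There are $M_0\ge4\Lambda$ and $\gamma>0$ such that, whenever $r\ge M_0\lambda_i$, the $r$-cluster $\Cc$ of $\Zc$ containing $\zeta_i$ satisfies
\[
\diam\Cc\ge r\,(r/\lambda_i)^\gamma .
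\]
\end{Proposition}

\begin{proof}
We may assume that $\Cc$ is bounded. Put $H=1+r^{-1}\diam\Cc$. Left translations by points of $\partial\Pi$ preserve $\Pi$ and the constants of Lemma \ref{lem:peak}, so we may also assume $d(0,\zeta_i)\le\Lambda\lambda_i\le r/4$.

Mollifying the indicator function of $\{\dist(\cdot,\Cc)<3r/8\}$, we obtain $\eta\ge0$ that equals $1$ where $\dist(\cdot,\Cc)\le r/4$ and vanishes where $\dist(\cdot,\Cc)\ge r/2$. It satisfies $|\DX\eta|\le Cr^{-2}$ and $|Y\eta|\le C|Y|r^{-l}$ for $Y\in V_l$.

The integrand in \eqref{rellich} is supported in the set $\{r/4\le\dist(\cdot,\Cc)\le r/2\}\subset B_{Hr}$. This set is at distance at least $r/4$ from all of $\Zc$, so $\lambda\ge r/(4C_0)$ on it by \eqref{cover}. There, \eqref{der1} and \eqref{Ad} give
\[
u+r|\NX u|\le Cr^{-\beta},\qquad|Zu|\le CH^{\kappa-1}r^{-\beta-1},\qquad|Z\eta|\le CH^{\kappa-1}r^{-1},
\]
and $|G(u)|\le Cu^{p+1}\le Cr^{-2\beta-2}$. From \eqref{force} and \eqref{rellich} we conclude that
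\[
c^2\lambda_i^{-\sigma}\le W(\eta)\le CH^{Q+\kappa-1}r^{-\sigma}.
\]
The claim follows with $\gamma=\sigma/(Q+\kappa)$, if $M_0$ is large enough.
\end{proof}

\subsection{A Spanning Tree Argument}
Proposition \ref{prop:long} allows gaps of every size between peaks. We now show that the gaps which are large compared with the neighboring peaks make up only a small part of a minimal spanning tree.

\begin{Theorem}\label{thm:vertical}
Let $\G$ be a Carnot group of homogeneous dimension $Q\ge3$, let $1<p\le\frac Q{Q-2}$, and let $f\in\Fp$. If $u$ solves \eqref{D} in a vertical half-space, then $u\equiv0$.
\end{Theorem}

\begin{proof}
If the theorem is false, then (S4) and Lemma \ref{lem:doubling} provide a solution in $\Pi$ to which Propositions \ref{prop:sparse} and \ref{prop:long} apply. Fix $\zeta_0\in\Zc$. Fix also $M\ge M_0$ such that
\begin{equation}\label{M}
\frac{2M^{-\gamma}}{1-2^{-\gamma}}\le\frac12 ,
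\end{equation}
and let $R\ge M_0\lambda_0$ be large.

Let $E_n$ be the set of points of $\Zc$ that can be reached from $\zeta_0$ by at most $n$ steps in $\Zc$ of length at most $R$. By \eqref{sep}, $\#E_n\le C(nR)^Q$. This growth is subexponential, so there are arbitrarily large $n$ with
\begin{equation}\label{folner}
R\,\#(E_n\setminus E_{n-1})\le\#E_n .
\end{equation}
By Proposition \ref{prop:long} we can choose such an $n$ with $\diam E_n\ge\frac12R(R/\lambda_0)^\gamma$. Put $E=E_n$ and $S=\sum_{\zeta_i\in E}\lambda_i$. Every point of $E$ is within distance $R$ of another one, so $\lambda_i\le R$ on $E$ by \eqref{sep}.

Take a minimal spanning tree of the finite metric space $(E,d)$, and let $\ell\geq\diam E$ be its length. By minimality, the edges of length at most $r$ form a forest whose components span exactly the $r$-clusters of $E$. In particular, all edges have length at most $R$, and the number of edges longer than $r$ is less than the number of $r$-clusters. Grouping the edges by length, we get
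\begin{equation}\label{tree}
\ell\le\sum_{(r,\Cc)}2r,
\end{equation}
where $r$ ranges over $R/2,R/4,\dots$ and $\Cc$ ranges over the $r$-clusters of $E$. Write $\lambda_\Cc=\min\{\lambda_i:\zeta_i\in\Cc\}$. We divide the pairs $(r,\Cc)$ into three classes.

\emph{Pairs with $r<M\lambda_\Cc$.} Assigning each pair to one point of $\Cc$, we see that they contribute at most
\[
\sum_{\zeta_i\in E}\ \sum_{r<M\lambda_i}2r\le4MS .
\]

\emph{Pairs such that $\Cc$ meets $E_n\setminus E_{n-1}$.} By \eqref{folner} and $\lambda_i\ge1$, they contribute at most $2R\,\#(E_n\setminus E_{n-1})\le2S$.

\emph{The remaining pairs.} Here $\Cc\subset E_{n-1}$, so $\Cc$ is an entire $r$-cluster of $\Zc$. Also $r\ge M\lambda_\Cc$. Proposition \ref{prop:long} gives
\[
2r\le2(\lambda_\Cc/r)^\gamma\diam\Cc\le2(\lambda_\Cc/r)^\gamma\sum_{e}|e|,
\]
where $e$ runs over the edges of the subtree spanning $\Cc$ and $|e|$ is the length of $e$. Fix an edge $e$. The clusters containing it increase with $r$, so $\lambda_\Cc/r$ is at least halved each time $r$ doubles. The sum of $(\lambda_\Cc/r)^\gamma$ over the pairs of this class that contain $e$ is therefore at most $M^{-\gamma}/(1-2^{-\gamma})$. By \eqref{M}, this class contributes at most $\ell/2$.

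From \eqref{tree} we now obtain
\[
\ell\le(8M+4)S,
\]
with $M$ independent of $R$. Join the endpoints of each edge by a geodesic and traverse the tree, passing along each edge twice. This gives a curve of length $2\ell$ through all points of $E$, and $\lambda_i\le R\le(\lambda_0/R)^\gamma\,2\ell$ on $E$. By Proposition \ref{prop:sparse}, $S/\ell\to0$ as $R\to\infty$. This is a contradiction.
\end{proof}

\section{Characteristic Points and A Priori Bounds}\label{sec:apriori}

Near a characteristic point, a smooth domain in a group of step two resembles a cone for the dilations $\delta_r$, as in Jerison's study \cite{Jerison} of the linear problem. This is why model domains of degree two are needed. They are easier to handle than $\Pi$, because the transverse field $T$ is central and has bounded coefficients. Theorem \ref{thm:vertical} enters through the bound \eqref{standing}.

\begin{Theorem}\label{thm:epi}
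Let $\G$ have step two, let $1<p\le\frac Q{Q-2}$, and let $f\in\Fp$. If $u$ solves \eqref{D} in a model domain of degree two, then $u\equiv0$.
\end{Theorem}

\begin{proof}
We use only $(L_1)$ and the inequality $\sigma=2\beta+4-Q>0$. If the theorem is false, Lemma \ref{lem:doubling} places us in the setting of Section \ref{sec:peaks} with $k=2$. For $R\ge1$ put
\[
\Sigma(R)=\sum_{\zeta_i\in B_R}\lambda_i^{-\sigma}\le CR^Q .
\]
Let $0<\vartheta\le1/C_0$. Let $\eta\geq0$ be a dilated cutoff function, equal to $1$ in $B_{2R}$ and supported in $B_{3R}$. By \eqref{sep}, at most $C\vartheta^{-Q}$ of the points $\zeta_i\in B_R$ have $\lambda_i>\vartheta R$. The others are counted in \eqref{force}. Hence
\begin{equation}\label{S1}
\Sigma(R)\le CW(\eta)+C_\vartheta R^{-\sigma}.
\end{equation}

We apply \eqref{der2} with $\ell(z)=\min\{\lambda(z),\vartheta R\}$. Since $R^{-1}\le\vartheta/\ell$, identity \eqref{rellich} gives
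\[
W(\eta)\le C\vartheta\int_{B_{3R}}\ell^{-Q-\sigma}\max\{1,\ell/\rho\}^{3-2\alpha}\le C\vartheta\int_{B_{4R}}\ell^{-Q-\sigma}.
\]
For the second inequality, note that $d(z,\zeta)<\ell(z)/2$ implies $\frac12\leq\ell(\zeta)/\ell(z)\leq\frac32$ and $z\in B_{\ell(\zeta)}(\zeta)$. We average over such $\zeta$ and use Fubini's theorem and \eqref{Theta}.

If $z\in B_{4R}$ and $\lambda(z)<\vartheta R$, the point $\zeta_i$ given by \eqref{cover} lies in $B_{5R}$. Therefore, in $B_{4R}$,
\[
\ell(z)^{-Q-\sigma}\le(\vartheta R)^{-Q-\sigma}+C\sum_{\zeta_i\in B_{5R}}\big(\lambda_i+d(z,\zeta_i)\big)^{-Q-\sigma}.
\]
Integrating and using \eqref{S1}, we arrive at
\[
\Sigma(R)\le C\vartheta\,\Sigma(5R)+C_\vartheta R^{-\sigma},
\]
with $C$ independent of $\vartheta$. Fix $\vartheta$ with $C\vartheta\le5^{-Q-1}$ and iterate. Since $\Sigma(5^jR)\le C5^{jQ}R^Q$, we find $\Sigma(R)\le2C_\vartheta R^{-\sigma}$. As $\Sigma$ is nondecreasing, it vanishes identically. This contradicts $\Zc\neq\emptyset$.
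\end{proof}

All blow-up limits are now excluded, and the argument of \cite{GS} applies.

\begin{Theorem}\label{thm:apriori}
Let $\Om\subset\G$ be a bounded $C^2$ domain. Assume that $\G$ has step two or that $\partial\Om$ has no characteristic points. Let $1<p\le\frac Q{Q-2}$ and $f\in\Fp$. Let $g\in C(\overline\Om\times[0,\infty))$ satisfy
\[
\lim_{s\to\infty}\frac{g(z,s)}{f(s)}=a(z)>0\qquad\text{uniformly for }z\in\overline\Om .
\]
Then there is $C$ such that every nonnegative solution $u\in C(\overline\Om)$ of
\[
-\DX u=g(z,u)\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om
\]
satisfies $u\le C$.
\end{Theorem}

\begin{proof}
Suppose that $u_j$ are solutions with $u_j(z_j)=\max u_j\to\infty$ and $z_j\to z_\infty$. Put $r_j=u_j(z_j)^{-1/\beta}$ and $v_j=(u_j)_{z_j,r_j}$. Then $0\le v_j\le1=v_j(0)$, and in the rescaled domain
\[
-\DX v_j=a(z_j\circ\delta_{r_j}\cdot)\,f_{r_j}(v_j)+o(1)
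\]
uniformly. The function $a$ is continuous. By Lemmas \ref{lem:domains} and \ref{lem:holder}, $v_j$ subconverges to a solution $v$ of \eqref{D} in a model domain, with $v(0)=1$ and with nonlinearity $a(z_\infty)\lim f_{r_j}\in\Fp$. This contradicts (S4), Theorem \ref{thm:vertical} or Theorem \ref{thm:epi}.
\end{proof}

For pure powers, compactness improves the range slightly.

\begin{Corollary}\label{cor:pure}
There is $p_0>\frac Q{Q-2}$, depending only on $\G$ and $\DX$, such that Theorems \ref{thm:vertical}, \ref{thm:epi} and \ref{thm:apriori} hold for $f(s)=s^p$ whenever $1<p<p_0$.
\end{Corollary}

\begin{proof}
Rescaling preserves $s^p$, so the preceding arguments can be carried out for this nonlinearity alone. Suppose there are nonzero solutions in model domains of degree at most one for exponents $p_j\downarrow\frac Q{Q-2}$. By the proof of Lemma \ref{lem:doubling}, we may assume that they equal $1$ at the origin and are bounded by $2^{Q-2}$. By Lemma \ref{lem:holder} they subconverge to a nonzero solution with exponent $\frac Q{Q-2}$, in $\G$ or in a vertical half-space. This is impossible. Thus $(L_1)$ holds for pure powers below some $p_0\in(\frac Q{Q-2},\frac{Q+2}{Q-2}]$. For these exponents $2\beta+4>Q$, and the proofs of Theorems \ref{thm:epi} and \ref{thm:apriori} apply.
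\end{proof}

\section{Sharpness of the Exponent in the Heisenberg Group}\label{sec:sharp}

We finish by showing that a solution can concentrate along a line as soon as $D>1$. On $\Hn$ we use coordinates $(x,y,t)\in\R^n\times\R^n\times\R$ and the horizontal fields $\partial_{x_j}-\frac12y_j\partial_t$ and $\partial_{y_j}+\frac12x_j\partial_t$. All vertical half-spaces are equivalent under translations and unitary rotations.

\begin{Theorem}\label{thm:sharp}
Let $n\ge1$, $Q=2n+2$ and $p>\frac Q{Q-2}$. There is a convex $f\in\Fp$, smooth on $(0,\infty)$ and with $f(s)=s^p$ for $0\le s\le1$, such that \eqref{D} has a bounded positive solution in $\Pi=\{x_1>0\}\subset\Hn$.
\end{Theorem}

\begin{proof}
We pass to a quotient and solve there a variational problem that is penalized in the manner of del Pino and Felmer \cite{dPF}. We then show that the penalization is inactive.

\smallskip
\emph{Step 1: reduction.} Let $\xi'=(x_2,y_2,\dots,x_n,y_n)$, $\xi=(x_1,\xi')\in\R^{2n-1}$ and $\tau=t+\frac12x_1y_1$. If $u(z)=U(\xi,\tau)$ and $U$ is radial in $\xi'$, then
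\[
\DX u=\mathcal LU:=\Delta_\xi U+\omega\,\partial_\tau^2U,\qquad\omega=x_1^2+\tfrac14|\xi'|^2 .
\]
The change of variables $z\mapsto(\xi,\tau,y_1)$ preserves Lebesgue measure. The function $\varrho=(|\xi|^4+\tau^2)^{1/4}$ is comparable to the distance from the $y_1$-axis, because both are homogeneous and invariant under left translations along that axis. The operator $\mathcal L$ has homogeneous dimension $N=Q-1$.

Let $\mathcal H$ be the completion, with respect to
\[
\mathcal E(U)=\int\big(|\nabla_\xi U|^2+\omega\,|\partial_\tau U|^2\big)\,d\xi\,d\tau,
\]
of the functions in $C_c^\infty(\{x_1>0\})$ that are radial in $\xi'$. The Sobolev inequality for Grushin operators \cite{FGW} gives $\|U\|_{L^{2N/(N-2)}}^2\le C\mathcal E(U)$. Let $\mathcal K$ be the set of nonnegative $U\in\mathcal H$ with $\mathcal E(U)\le1$ that are even in $\tau$ and nonincreasing in $|\tau|$. We claim that
\begin{equation}\label{tight}
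\lim_{R\to\infty}\ \sup_{U\in\mathcal K}\int_{\{\varrho>R\}}(U-\tfrac12)_+^2=0 .
\end{equation}

Put $V=(U-\frac12)_+$. The Sobolev inequality gives $|\{V>0\}|+\|V\|_{L^2}\le C$. By monotonicity, $|\{V(\cdot,\tau)>0\}|\le C/|\tau|$. The Faber--Krahn inequality in the variable $\xi$ then yields
\[
\int_{\{|\tau|>R\}}V^2\le CR^{-2/(2n-1)}.
\]
Next let $\chi(\xi)$ vanish for $|\xi|\le R$ and equal $1$ for $|\xi|\ge2R$, with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Then $\int\big(|\nabla_\xi(\chi V)|^2+R^2|\partial_\tau(\chi V)|^2\big)\le C$. In the variables $(\xi,\tau/R)\in\R^{2n}$ the set $\{V>0\}$ has measure at most $C/R$. So the Faber--Krahn inequality gives $\int(\chi V)^2\le CR^{-1/n}$. This proves \eqref{tight}.

\smallskip
\emph{Step 2: the penalized problem.} The assumption on $p$ means that $\beta<N-1$. Fix $\gamma$ with
\[
\max\{\beta,N-2\}<\gamma<N-1,
\]
and put $w=(1+\varrho)^{-\gamma}$ and $g=(1+\varrho)^{-\gamma-2}$. Then $w^p\le g\in L^1\cap L^\infty(\R^{2n})$. Let $f_0$ be smooth and convex, with $f_0(s)=0$ for $s\le1$ and $0<f_0(s)\le s-1$ for $s>1$. Given $A>0$, $\e_0\in(0,1]$ and $\e=\e_0A^{-p}$, define
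\[
h(\xi,\tau,s)=f_0(s)+\e\min\{s_+,Aw\}^p,\qquad J(U)=\int\!\!\int_0^{U}h(\xi,\tau,s)\,ds\,d\xi\,d\tau .
\]
We maximize $J$ over $\{U\in\mathcal H:\mathcal E(U)\le1\}$. Since $N>2$, this set contains functions that exceed $1$. So the supremum is at least some $j_0>0$ independent of $A$ and $\e_0$.

Replacing $U$ by the Steiner symmetrization of $U_+$ in $\tau$ does not increase $\mathcal E$, because $\omega$ is independent of $\tau$. It does not decrease $J$, because $w$ is even in $\tau$ and decreasing in $|\tau|$. We may therefore take a maximizing sequence in $\mathcal K$ that converges weakly and almost everywhere to some $U\in\mathcal K$. The part of $J$ containing $f_0$ passes to the limit by \eqref{tight} and the Sobolev inequality. So does the other part, whose integrand is at most $gU$. Hence $U$ is a maximizer.

Since $J(sU)$ is strictly increasing in $s$, we have $\mathcal E(U)=1$. The Euler--Lagrange equation is
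\[
-\mu_0\,\mathcal LU=h(\cdot,U)\quad\text{in }\{x_1>0\},\qquad\mu_0=\int Uh(\cdot,U)\ge J(U)\ge j_0 .
\]
It holds for all test functions, as we see by averaging them over the rotations of $\xi'$.

\smallskip
\emph{Step 3: uniform bounds.} Extend $U$ as an odd function of $x_1$, and let $u$ be the corresponding function on $\Hn$. Since $\omega$ is even in $x_1$, we have $|\DX u|\le j_0^{-1}\big((|u|-1)_++\e_0\big)$ weakly in $\Hn$. By Kato's inequality and (S3),
\[
(|u(z)|-\tfrac12)_+\le C\big(\|(|u|-\tfrac12)_+\|_{L^2(B_1(z))}+\e_0\big).
\]
Fix $\e_0$ with $C\e_0\le\frac14$. In $B_1(z)$ the variable $y_1$ ranges over an interval of length $2$. So Step 1 gives $|u|\le C_1$ everywhere and $|u|\le1$ in $\{\varrho\ge R_1\}$, with $C_1$ and $R_1$ independent of $A$. By (S2), $u$ is continuous, and thus it vanishes on $\partial\Pi$. Moreover
\begin{equation}\label{source}
0\le-\DX u\le C_2\,g\quad\text{in }\Pi,
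\end{equation}
with $C_2$ independent of $A$.

\smallskip
\emph{Step 4: removing the penalization.} Let $G_\Pi$ be the Green function of $\Pi$. From (S1), and from \eqref{lip} applied to a rescaling of $G_\Pi(z,\cdot)$, we have
\[
G_\Pi(z,\zeta)\le C\,d(z,\zeta)^{2-Q}\min\Big\{1,\frac{x_1(\zeta)}{d(z,\zeta)}\Big\}.
\]
Let $z\in\Pi$ and $s=1+\varrho(z)$. For a small constant $c$ we have $g\le Cs^{-\gamma-2}$ in $B_{cs}(z)$. This ball therefore contributes at most $Cs^{-\gamma}$ to $\int_\Pi G_\Pi(z,\cdot)\,g$. For $r\ge cs$, the ball $B_r(z)$ lies in $\{\varrho\le Cr,\ |y_1-y_1(z)|\le r\}$. Since $x_1\le\varrho$ and $\gamma+1<N$,
\[
r^{1-Q}\int_{B_r(z)\cap\Pi}x_1\,g\le Cr^{2-Q}\int_{\{\varrho\le Cr\}}\varrho^{-\gamma-1}\,d\xi\,d\tau\le Cr^{-\gamma}.
\]
Summing over dyadic values of $r$, we find $\int_\Pi G_\Pi(z,\cdot)\,g\le Cw(z)$.

By \eqref{source}, the positive part of $u-C_2\int_\Pi G_\Pi\,g$ is a bounded subharmonic function in $\Pi$ that vanishes continuously on $\partial\Pi$. Inequality \eqref{growth}, used at all scales and without its last term, shows that this function is zero. Hence $u\le C_3w$ in $\Pi$, with $C_3$ independent of $A$.

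We now choose $A=C_3$. Then $-\mu_0\DX u=\e u^p+f_0(u)$ in $\Pi$, and $u>0$ there by the weak Harnack inequality. Composing $u$ with the dilation $\delta_{\sqrt{\mu_0/\e}}$, we obtain a solution of \eqref{D} with
\[
f(s)=s^p+\e^{-1}f_0(s).
\]
This function is convex, and it belongs to $\Fp$ because $0\le f_0'\le1_{\{s>1\}}$.
\end{proof}

For the pure power in $\Hn$, the Liouville property in $\Pi$ remains open between the exponent $p_0$ of Corollary \ref{cor:pure} and $\frac{Q+2}{Q-2}$. By Theorem \ref{thm:sharp}, a proof in that range must use more about the nonlinearity than its growth and its convexity.

\end{document}
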